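\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{Elementary Bounds for the Singular Values\\ of the Attenuated Photoacoustic Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
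\maketitle

\begin{abstract}
Elbau, Scherzer, and Shi showed that the singular values of the integrated photoacoustic operator decay like $n^{-1/3}$ in a weakly attenuating medium, and exponentially in a power of $n$ in a strongly attenuating one. We give a short proof of both results. It applies the variational principles for eigenvalues directly to the kernel of the operator, and it needs only one Taylor expansion and repeated integration by parts. No microlocal analysis, Weyl law, or perturbation theory is used. In the weak case, the proof also removes the smoothness assumption on the boundary and the integrability assumption on the attenuation coefficient.
\end{abstract}

\section{Introduction}

Photoacoustic imaging aims to recover a source $h$, supported inside a bounded domain $\Omega\subset\R^3$, from the pressure wave which it produces on $\partial\Omega$. Attenuation is modelled by a complex wave number $\kappa(\omega)$: at the frequency $\omega$, the pressure is the outgoing solution of
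\[
\kappa^2(\omega)\check p(\omega,x)+\Delta\check p(\omega,x)=\frac{\iu\omega}{\sqrt{2\pi}}h(x),\qquad x\in\R^3.
\]
Integrating the data in time, which amounts to dividing by $-\iu\omega$, leads to the \emph{integrated photoacoustic operator}
\begin{equation}\label{eqOperator}
\check{\mathcal P}_\kappa h(\omega,\xi)=\frac1{4\pi\sqrt{2\pi}}\int\frac{\e^{\iu\kappa(\omega)|\xi-y|}}{|\xi-y|}h(y)\dd y,\qquad\omega\in\R,\ \xi\in\partial\Omega.
\end{equation}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\check{\mathcal P}_\kappa^*\check{\mathcal P}_\kappa$, that is, the squared singular values. Elbau, Scherzer, and Shi \cite[Corollary~5.2 and Theorem~5.6]{ESS} proved that for all $n\in\N$
\begin{align}
\lambda_n&\le Cn^{4/3}\exp\big(-bn^{\beta/(3N)}\big)&&\text{for strong attenuation, $\Omega$ Lipschitz,}\label{eqOldStrong}\\
C_1n^{-2/3}\le\lambda_n&\le C_2n^{-2/3}&&\text{for weak attenuation, $\Omega$ smooth and convex.}\label{eqOldWeak}
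\end{align}
Here $\beta$ and $N$ are the exponents in Definition~\ref{deClasses} below, and we have inserted the space dimension $3$ for the parameter $m$ of \cite[Corollary~5.2]{ESS}. For \eqref{eqOldStrong}, they bound all derivatives of the kernel of $\check{\mathcal P}_\kappa^*\check{\mathcal P}_\kappa$ and develop an eigenvalue estimate for smooth kernels. For \eqref{eqOldWeak}, they treat constant attenuation by stationary phase and the Weyl law for pseudodifferential operators on a closed manifold, and then control the remainder as a perturbation. The non-attenuated case goes back to Palamodov \cite{Pal}, whose argument is also microlocal.

We prove \eqref{eqOldStrong} and \eqref{eqOldWeak} in Theorems~\ref{thStrong} and~\ref{thWeak} from two properties of the kernel in \eqref{eqOperator}. First, for $|\kappa(\omega)|\lesssim n^{1/3}$, it is exponentially close, as a function of $y$, to a fixed $n$-dimensional space of polynomials. This settles the strong case. Second, for weak attenuation, the frequencies $|\omega|\ge W$ contribute only $O(1/W)$ to the operator norm. In the weak case the two properties give, respectively, the lower and the upper bound in $\lambda_1+\cdots+\lambda_n\asymp n^{1/3}$, and \eqref{eqOldWeak} follows by monotonicity. The passage through these sums is what makes an ellipticity estimate unnecessary.

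The individual tools are known. Polynomial approximation is a classical way to bound eigenvalues, see Little and Reade \cite{LR} for analytic kernels, and is used in \cite{ESS} as well. Expanding a radial kernel in the squared distance appears, for example, in Wang, Li, and Darve \cite{WLD}. Our high-frequency estimate follows H\"ormander's $TT^*$ argument \cite{Hor}. Estimating sums of eigenvalues by integrating over a family of test functions is in the spirit of Li and Yau \cite{LY} and Kr\"oger \cite{Kro}. Closest in method are Engquist and Zhao \cite{EZ}, who study the numerical rank of the Helmholtz Green's function at one fixed frequency through almost orthogonality and principal components. For min-max arguments in related inverse problems, see Kow, Salo, and Zou \cite{KSZ}.

\section{The Two Attenuation Classes}

We need only the following growth conditions on $\kappa$.

\begin{definition}\label{deClasses}
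Let $\kappa:\R\to\C$ be measurable with $\IM\kappa\ge0$.
\begin{enumerate}
\item We call $\kappa$ \emph{strong} if there are constants $\kappa_0,\kappa_1,\beta,N>0$ and $\omega_0\ge0$ with
\[
|\kappa(\omega)|\le\kappa_1(1+|\omega|)^N\ \text{ for all }\omega,\qquad
\IM\kappa(\omega)\ge\kappa_0|\omega|^\beta\ \text{ for }|\omega|\ge\omega_0.
\]
These inequalities force $\beta\le N$.
\item We call $\kappa$ \emph{weak} if there are constants $c,M>0$ with $|\kappa(\omega)-\frac\omega c|\le M$ for all $\omega$.
\end{enumerate}
\end{definition}

\begin{remark}
These classes contain those of \cite[Definitions~2.1, 3.1, and 3.2]{ESS}. There, $\kappa$ is also smooth, symmetric, and holomorphically extendable, and a weak coefficient has the form $\frac\omega c+\iu\kappa_\infty+\kappa_*(\omega)$ with $\kappa_*$ bounded and square integrable. The coefficient $\omega+\iu(1-\e^{\iu\omega})$ is weak in our sense but belongs to neither class of \cite{ESS}.
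\end{remark}

\section{The Integrated Photoacoustic Operator and its Kernel}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain, $D=\diam\Omega$, and $\varepsilon>0$ is such that $\Omega_\varepsilon=\{y\in\Omega\mid\dist(y,\partial\Omega)>\varepsilon\}$ is not empty. Every bounded convex domain is Lipschitz \cite[Corollary~1.2.2.3]{Gri}. As in \cite{ESS}, we consider \eqref{eqOperator} as a map from $L^2(\Omega_\varepsilon)$ to $L^2(\R\times\partial\Omega)$. Its prefactor affects only the constants, so we drop it and call the resulting operator $P$. The letter $C$ denotes positive constants which depend only on $\Omega$, $\varepsilon$, and $\kappa$, and may change from line to line.

We write $z=(\omega,\xi)$ and $\mathrm dz=\mathrm dS(\xi)\dd\omega$. With the inner product of $L^2(\Omega_\varepsilon)$, we have
\begin{equation}\label{eqKernel}
Ph(z)=\langle h,g_z\rangle,\qquad\text{where}\quad g_z(y)=\frac{\e^{-\iu\overline{\kappa(\omega)}|\xi-y|}}{|\xi-y|}.
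\end{equation}
Since $\varepsilon\le|\xi-y|\le D$ for $y\in\Omega_\varepsilon$,
\begin{equation}\label{eqNorm}
C^{-1}\e^{-D\IM\kappa(\omega)}\le\|g_z\|\le C\e^{-\varepsilon\IM\kappa(\omega)}\le C.
\end{equation}

We begin with the approximation of $g_z$ at low frequencies.

\begin{lemma}\label{thLow}
There are a constant $a>0$ and subspaces $V_n\subset L^2(\Omega_\varepsilon)$ with $\dim V_n\le n$ such that
\[
\dist(g_z,V_n)\le C\exp\big(2D|\kappa(\omega)|-an^{1/3}\big)\qquad\text{for all }n\in\N,\ z\in\R\times\partial\Omega.
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor\frac12n^{1/3}\rfloor$ and let $V_n$ be the space of polynomials of degree less than $2k$, with $V_n=\{0\}$ if $k=0$. Then $\dim V_n\le(2k)^3\le n$.

We have $g_z(y)=f(|\xi-y|^2)$, where $f(u)=\e^{-\iu\overline{\kappa(\omega)}\sqrt u}/\sqrt u$ is holomorphic for $\RE u>0$. On the closed disc with centre $D^2$ and radius $R=D^2-\frac12\varepsilon^2$, we have $\frac12\varepsilon^2\le|u|\le2D^2$ and hence $|f(u)|\le\frac2\varepsilon\e^{2D|\kappa(\omega)|}$. Every $u\in[\varepsilon^2,D^2]$ satisfies $|u-D^2|\le qR$ with $q=(D^2-\varepsilon^2)/R\in(0,1)$. By Cauchy's estimates, the sum $T$ of the first $k$ terms of the Taylor series of $f$ at $D^2$ therefore fulfils
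\[
|f(u)-T(u)|\le\frac2\varepsilon\,\e^{2D|\kappa(\omega)|}\frac{q^k}{1-q}\qquad\text{for }u\in[\varepsilon^2,D^2].
\]
The function $y\mapsto T(|\xi-y|^2)$ lies in $V_n$, and $q^k\le q^{-1}\e^{-an^{1/3}}$ for $a=\frac12\log\frac1q$.
\end{proof}

At high frequencies, the functions $g_z$ are almost orthogonal. The proof uses two standard geometric facts, which we verify in Appendix~\ref{seGeometry}. Since we integrate by parts only in the interior variable $y$, the boundary need not be smooth.

\begin{lemma}\label{thHigh}
If $\Omega$ is convex and $\kappa$ is weak, then
\[
\int_{|\omega|\ge W}|Ph(z)|^2\dd z\le CW^{-2}\|h\|^2\qquad\text{for all }W\ge1,\ h\in L^2(\Omega_\varepsilon).
\]
\end{lemma}

\begin{proof}
It suffices to bound the integral over $Z$, where $Z$ is either $[W,\infty)\times\partial\Omega$ or $(-\infty,-W]\times\partial\Omega$. Fix $\chi\in C_{\mathrm c}^\infty(\Omega_{\varepsilon/2})$ with $\chi\ge0$ and $\chi=1$ on $\Omega_\varepsilon$. For $z=(\omega,\xi)$ and $z'=(\omega',\xi')$ in $Z$, we set
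\[
K(z,z')=\int_{\Omega_{\varepsilon/2}}\chi\,\overline{g_z}\,g_{z'}\dd y=\int_{\Omega_{\varepsilon/2}}\e^{\iu\phi}A\dd y.
\]
Here, with $r=|\xi-y|$, $r'=|\xi'-y|$, and the bounded function $\sigma(\omega)=\kappa(\omega)-\frac\omega c$,
\[
\phi(y)=\frac{\omega r-\omega'r'}c,\qquad A(y)=\chi(y)\frac{\e^{\iu\sigma(\omega)r-\iu\overline{\sigma(\omega')}r'}}{rr'}.
\]
We claim that
\begin{equation}\label{eqGram}
|K(z,z')|\le C(1+|\omega-\omega'|)^{-2}(1+W|\xi-\xi'|)^{-3}.
\end{equation}

By symmetry, we may assume $|\omega'|\le|\omega|$. Put $\tau=|\omega-\omega'|+|\omega'|\,|\xi-\xi'|$. Each derivative of $x\mapsto|x|$ is bounded and Lipschitz continuous on the shell $\frac\varepsilon2\le|x|\le D$, and $c\phi=(\omega-\omega')r+\omega'(r-r')$. Hence, on $\Omega_{\varepsilon/2}$ and uniformly in $z$, $z'$, and $W$,
\[
|\partial^\alpha A|\le C_\alpha\quad\text{and}\quad|\partial^\alpha\phi|\le C_\alpha\tau\qquad\text{for every multi-index }\alpha.
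\]
With the unit vectors $\theta=(\xi-y)/r$ and $\theta'=(\xi'-y)/r'$, we also have
\[
c^2|\nabla\phi|^2=|\omega\theta-\omega'\theta'|^2=(\omega-\omega')^2+\omega\omega'|\theta-\theta'|^2\ge C^{-1}\tau^2,
\]
because $\omega\omega'\ge|\omega'|^2$ and, by Lemma~\ref{thRadial}, $|\theta-\theta'|\ge C^{-1}|\xi-\xi'|$. So for $\tau>0$, the vector field $v=\tau\nabla\phi/|\nabla\phi|^2$ and each of its derivatives are uniformly bounded. Since $v\cdot\nabla\e^{\iu\phi}=\iu\tau\e^{\iu\phi}$, integration by parts gives
\[
\int\e^{\iu\phi}A\dd y=\frac\iu\tau\int\e^{\iu\phi}\Div(Av)\dd y.
\]
Applying this five times, and using also the trivial bound $|K|\le C$, we get $|K(z,z')|\le C(1+\tau)^{-5}$. As $|\omega'|\ge W$, this proves \eqref{eqGram}.

By \eqref{eqGram} and Lemma~\ref{thSurface}, $\int_Z|K(z,z')|\dd z'\le CW^{-2}$ for all $z\in Z$. Let $m$ be a bounded measurable function on $Z$ with bounded support. From $2|m(z)m(z')|\le|m(z)|^2+|m(z')|^2$ and the symmetry of $|K|$, we obtain
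\[
\Big\|\int_Zm(z)g_z\dd z\Big\|^2\le\int_Z\int_Z\overline{m(z)}m(z')K(z,z')\dd z\dd z'\le CW^{-2}\|m\|_{L^2(Z)}^2.
\]
Therefore,
\[
\Big|\int_ZPh(z)\overline{m(z)}\dd z\Big|=\Big|\Big\langle h,\int_Zm(z)g_z\dd z\Big\rangle\Big|\le CW^{-1}\|h\|\,\|m\|_{L^2(Z)}.
\]
We take $m=Ph$ for $|\omega|\le W'$ and $m=0$ otherwise, and let $W'\to\infty$.
\end{proof}

\begin{proposition}
The operator $P:L^2(\Omega_\varepsilon)\to L^2(\R\times\partial\Omega)$ is compact if $\kappa$ is strong, or if $\kappa$ is weak and $\Omega$ is convex.
\end{proposition}

\begin{proof}
In the first case, $\int\|g_z\|^2\dd z<\infty$ by \eqref{eqNorm}, so $P$ is a Hilbert--Schmidt operator. In the second, the truncations of $P$ to $|\omega|\le W$ are Hilbert--Schmidt by \eqref{eqNorm}, and they converge to $P$ in norm by Lemma~\ref{thHigh}.
\end{proof}

\section{Decay of the Singular Values}

Let $\lambda_1\ge\lambda_2\ge\cdots\ge0$ be the eigenvalues of $P^*P$, counted with multiplicity. We use two standard principles for compact operators, see \cite[Chapter~II]{GK}. The min-max principle states that
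\begin{equation}\label{eqMinMax}
\lambda_{n+1}\le\sup\{\|Ph\|^2\mid h\perp V,\ \|h\|=1\}\qquad\text{whenever }\dim V\le n.
\end{equation}
Ky Fan's principle states that $\Lambda_n=\lambda_1+\cdots+\lambda_n$ is the maximum of $\sum_j\|Pe_j\|^2$ over all orthonormal systems $(e_j)$ with at most $n$ elements. By \eqref{eqKernel}, $\sum_j|Pe_j(z)|^2=\|\Pi_Vg_z\|^2$, where $\Pi_V$ is the orthogonal projection onto the span $V$ of the system. Thus,
\begin{equation}\label{eqKyFan}
\Lambda_n=\max_{\dim V\le n}\int_{\R\times\partial\Omega}\|\Pi_Vg_z\|^2\dd z.
\end{equation}

\subsection{Strongly Attenuating Media}

Here, Lemma~\ref{thLow} handles the low frequencies and the attenuation suppresses the others.

\begin{theorem}\label{thStrong}
Let $\Omega$ be a bounded Lipschitz domain and $\kappa$ be strong. Then there are constants $C,b>0$ such that
\[
\lambda_n\le C\exp\big(-bn^{\beta/(3N)}\big)\qquad\text{for all }n\in\N.
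\]
In particular, \eqref{eqOldStrong} holds.
\end{theorem}

\begin{proof}
For a unit vector $h\perp V_n$, we have $|Ph(z)|\le\dist(g_z,V_n)$. So \eqref{eqMinMax} gives
\[
\lambda_{n+1}\le\int_{\R\times\partial\Omega}\dist(g_z,V_n)^2\dd z.
\]
Define $\gamma>0$ by $2D\kappa_1(2\gamma)^N=\frac a2$, set $W=\gamma n^{1/(3N)}$, and let $n$ be so large that $W\ge\max\{1,\omega_0\}$. For $|\omega|\le W$, we have $2D|\kappa(\omega)|\le\frac a2n^{1/3}$ and apply Lemma~\ref{thLow}. For $|\omega|>W$, we use $\dist(g_z,V_n)\le\|g_z\|$ and \eqref{eqNorm}. This yields
\[
\lambda_{n+1}\le CW\e^{-an^{1/3}}+C\int_W^\infty\e^{-2\varepsilon\kappa_0\omega^\beta}\dd\omega\le CW\e^{-an^{1/3}}+C\e^{-\varepsilon\kappa_0W^\beta}.
\]
Since $W^\beta=\gamma^\beta n^{\beta/(3N)}$ and $\beta\le N$, both terms are at most $C\exp(-b(n+1)^{\beta/(3N)})$ for a small $b>0$. Enlarging $C$ covers the finitely many remaining indices.
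\end{proof}

\subsection{Weakly Attenuating Media}

In this case, we first determine the growth of the sums $\Lambda_n$.

\begin{lemma}\label{thSums}
Let $\Omega$ be a bounded convex domain and $\kappa$ be weak. Then there are constants $A_1,A_2>0$ such that
\[
A_1n^{1/3}\le\Lambda_n\le A_2n^{1/3}\qquad\text{for all }n\in\N.
\]
\end{lemma}

\begin{proof}
For the upper bound, let $e_1,\ldots,e_n$ be orthonormal and $W=n^{1/3}$. Bessel's inequality, \eqref{eqNorm}, and Lemma~\ref{thHigh} give
\[
\sum_{j=1}^n\|Pe_j\|^2\le\int_{|\omega|<W}\|g_z\|^2\dd z+\sum_{j=1}^n\int_{|\omega|\ge W}|Pe_j(z)|^2\dd z\le CW+CnW^{-2}\le Cn^{1/3}.
\]

For the lower bound, let $W=\frac{ac}{4D}n^{1/3}$. If $|\omega|\le W$, then $2D|\kappa(\omega)|\le\frac a2n^{1/3}+2DM$ and $\IM\kappa(\omega)\le M$. By \eqref{eqNorm} and Lemma~\ref{thLow},
\[
\|\Pi_{V_n}g_z\|^2=\|g_z\|^2-\dist(g_z,V_n)^2\ge C^{-1}-C\e^{-an^{1/3}}\qquad\text{for }|\omega|\le W.
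\]
For all large $n$, the right hand side exceeds a fixed $\delta>0$, so \eqref{eqKyFan} gives $\Lambda_n\ge2\delta|\partial\Omega|W$. In particular, $\lambda_1>0$. As $\Lambda_n\ge\lambda_1$, decreasing $A_1$ covers the remaining indices.
\end{proof}

Since the eigenvalues decrease, the bounds for the sums carry over to the individual terms.

\begin{theorem}\label{thWeak}
Let $\Omega$ be a bounded convex domain and $\kappa$ be weak. Then there are constants $C_1,C_2>0$ such that
\[
C_1n^{-2/3}\le\lambda_n\le C_2n^{-2/3}\qquad\text{for all }n\in\N.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{thSums}, $n\lambda_n\le\Lambda_n\le A_2n^{1/3}$. For the lower bound, fix an integer $L$ with $A_1L^{1/3}\ge2A_2$. Then
\[
Ln\lambda_n\ge\Lambda_{Ln}-\Lambda_n\ge(A_1L^{1/3}-A_2)n^{1/3}\ge A_2n^{1/3}.\qedhere
\]
\end{proof}

\appendix

\section{Two Estimates for the Measurement Surface}\label{seGeometry}

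The first estimate says that a point of a convex surface depends in a Lipschitz way on the direction in which it is seen from inside. It is the only place where convexity enters.

\begin{lemma}\label{thRadial}
Let $\Omega$ be convex and $y\in\Omega_{\varepsilon/2}$. If $\xi=y+r\theta$ and $\xi'=y+r'\theta'$ lie on $\partial\Omega$, where $r,r'>0$ and $|\theta|=|\theta'|=1$, then
\[
|\xi-\xi'|\le\Big(D+\frac{2D^2}\varepsilon\Big)|\theta-\theta'|.
\]
\end{lemma}

\begin{proof}
Assume $r\ge r'$, and let $\nu$ be the outer unit normal of a supporting plane at $\xi'$. Then $\nu\cdot(x-y)\le r'\,\nu\cdot\theta'$ for all $x\in\overline\Omega$. The choice $x=y+\frac\varepsilon2\nu$ gives $\nu\cdot\theta'\ge\frac\varepsilon{2D}$. The choice $x=\xi$ gives
\[
(r-r')\,\nu\cdot\theta'\le r\,\nu\cdot(\theta'-\theta)\le D|\theta-\theta'|.
\]
Thus $r-r'\le\frac{2D^2}\varepsilon|\theta-\theta'|$, and the claim follows from $\xi-\xi'=(r-r')\theta+r'(\theta-\theta')$.
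\end{proof}

\begin{lemma}\label{thSurface}
For all $\xi\in\partial\Omega$ and $W>0$, we have $\int_{\partial\Omega}(1+W|\xi-\xi'|)^{-3}\dd S(\xi')\le CW^{-2}$.
\end{lemma}

\begin{proof}
Cover $\partial\Omega$ by finitely many Lipschitz graphs over planes. For one such graph, let $u$ and $u'$ be the orthogonal projections of $\xi$ and $\xi'$ onto its plane. Then $|\xi-\xi'|\ge|u-u'|$ and $\mathrm dS(\xi')\le C\dd u'$, so the graph contributes at most $C\int_{\R^2}(1+W|u-u'|)^{-3}\dd u'=C\pi W^{-2}$.
\end{proof}

\end{document}
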